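\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\Oe}{{\Omega_\epsilon}}
\newcommand{\K}{\mathcal K_\epsilon}
\newcommand{\Rem}{\mathcal R}
\newcommand{\wt}{\widetilde}

\title{Homogenization of multi-species Poisson--Nernst--Planck equations in a porous medium with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck (PNP) system for any number of species in an $\ep$-periodic porous medium in two and three dimensions. We first show that solutions of bounded energy converge, along subsequences, to a solution of the homogenized PNP system. This removes a regularity hypothesis on the two-scale corrector from a theorem of Bhattacharya. We then prove that, as long as the homogenized solution is bounded, the microscopic solution is unique for small $\ep$, is bounded uniformly in $\ep$, and differs from the homogenized one by $O(\ep)$ in $L^2_tL^2_x$. This order is optimal whenever the limit is not constant in space. In two dimensions the result holds for all data and all times. In three dimensions it holds up to the first blow-up time of the homogenized system, if there is one. The proof combines a uniform Moser iteration, a weak--strong uniqueness principle and a duality argument.
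\end{abstract}

\section{Introduction}

The PNP equations describe charged species which diffuse and drift in the electric field that they generate. In this paper we determine their effective behaviour in a periodic porous medium, and the exact order of the error made by the effective model.

\subsection{Motivation}
Electrolytes in rocks, membranes and tissues usually contain more than two kinds of ions, with different valences and diffusivities. Computations for such media are carried out on a homogenized model. To justify them one needs to know that this model is a closed system, that it has only one solution, and how far that solution is from the microscopic one.

\subsection{The mathematical model}
Let $\Oe\subset\Omega\subset\R^n$, $n\in\{2,3\}$, be the pore space. The concentrations $c_{i,\ep}$, $1\le i\le P$, and the potential $\phi_\ep$ solve
\begin{equation}\label{micro}
\begin{aligned}
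\partial_tc_{i,\ep}&=\nabla\cdot\big[D_i(\nabla c_{i,\ep}+z_ic_{i,\ep}\nabla\phi_\ep)\big],
&-\Delta\phi_\ep&=\sum_iz_ic_{i,\ep}&&\text{in }\Oe,\\
0&=(\nabla c_{i,\ep}+z_ic_{i,\ep}\nabla\phi_\ep)\cdot\nu,
&\nabla\phi_\ep\cdot\nu&=\xi_\ep&&\text{on }\partial\Oe,
\end{aligned}
\end{equation}
for $0<t<T$, with $c_{i,\ep}(0)=c^0_{i,\ep}$. The homogenized PNP system is
\begin{equation}\label{macro}
\begin{aligned}
\partial_tc_{i,0}&=\nabla\cdot\big[D_iA(\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0)\big],
&-\nabla\cdot A\nabla\phi_0&=\sum_iz_ic_{i,0}+g_0&&\text{in }\Omega,\\
0&=A(\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0)\cdot\nu,
&A\nabla\phi_0\cdot\nu&=\xi_2/\theta&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $c_{i,0}(0)=c_i^0$. The porosity $\theta$, the matrix $A$ and the charges $g_0,\xi_2$ are defined in Section \ref{s:micro}.

\subsection{Previous contributions}
Two-species systems were homogenized in \cite{Sch11,RMK}, and error bounds for them were given in \cite{Sch12,KM}. For a Stokes--PNP system with Neumann data for the potential, the rates in \cite{KM} are at best $\ep^{1/2}$ in $L^2$ and $\ep^{1/4}$ for the corrected gradients of the concentrations. Modified systems with many species are treated in \cite{KZ,BGN}.

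The closest work is that of Bhattacharya \cite{Bha}, whose setting we adopt. He proves that a subsequence of the weak solutions of \eqref{micro} constructed as in \cite{BFPR} converges in $L^1_tL^r_x$, $r<15/7$, to a solution of a two-scale system. He obtains \eqref{macro} under an additional hypothesis on the two-scale corrector \cite[Theorem 5.1]{Bha}. Convergence of the whole sequence is conditional on that hypothesis and on uniqueness of weak solutions \cite[Lemma 5.5]{Bha}, and there is no rate. We prove the following.
\begin{enumerate}
\item The limit always solves \eqref{macro}, and the convergence holds in $L^1_tL^r_x$ for all $r<3$ (Theorem \ref{t:conv}).
\item A bounded solution of \eqref{micro} or \eqref{macro} is unique among all solutions of finite energy (Theorem \ref{t:uniq}).
\item If \eqref{macro} has a bounded solution on $[0,\tau]$, then on this interval the whole sequence converges, $c_{i,\ep}$ is uniformly bounded, and
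\[
\|c_{i,\ep}-c_{i,0}\|_{L^2_tL^2_x}+\|\phi_\ep-\phi_0\|_{L^2_tL^2_x}\le C\ep .
\]
The order $\ep$ is optimal, and the corrected gradients converge with order $\ep^{1/2}$ (Theorem \ref{t:main}). For $n=2$ one can always take $\tau=T$.
\item On the same interval, homogenization commutes with the removal of the nonlinear regularization of \cite{BFPR,BGN} (Corollary \ref{c:comm}). This question was raised in \cite[Remark 5.6]{Bha}.
\end{enumerate}

On a fixed domain, global regularity is known in closely related settings for $n=2$ \cite{BFS,CI}, and for $n=3$ with two species \cite{CIL} or small data \cite{AG}. Proposition \ref{p:exist} adapts these facts to our coefficients. Weak--strong uniqueness for related electrodiffusion models is proved in \cite{JM,HLP}.

\subsection{Mathematical challenge}
With three or more species the drift terms have no sign in $L^2$ estimates. The free energy only bounds $\sqrt{1+c_{i,\ep}}$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, which is too weak for the usual stability arguments. Moreover, the initial data may vanish and need not satisfy the no-flux condition, so we use neither positivity nor smoothness of $c_{i,0}$ up to $t=0$.

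One question is not settled here. For $n=3$, large data and at least three charged species of mixed signs, we do not prove that solutions of \eqref{macro} stay bounded on all of $[0,T]$. This is a form of the open large-data regularity problem for the PNP system without microstructure; see \cite{AG}. After a possible blow-up time we have only the subsequential Theorem \ref{t:conv}. On the other hand, boundedness of the homogenized solution is also necessary for the uniform microscopic bound in Theorem \ref{t:main}.

\subsection{Main idea}
To identify the limit we put the corrector on the test function, as in Tartar's method, so no regularity of a two-scale corrector is needed. For uniqueness we use an entropy of the \emph{difference} of two solutions, weighted by $1/D_i$. With these weights the worst drift terms add up to a square, and the entropy involves no derivative of the bounded solution.

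For the rate, we first show that an $L^2$ bound on the charge gives an $L^\infty$ bound on the concentrations, uniformly in $\ep$. A continuity argument then yields the order $\ep^{1/2}$ in the energy norm. Finally we test with a corrected solution of the adjoint of the linearized system \eqref{macro}. This follows the duality method for linear equations \cite{Sus,GS}. The nonlinear remainder is quadratic in the energy error, and hence of order $\ep$.

\subsection{Outline of the paper}
Section \ref{s:micro} gives the setting. Section \ref{s:est} contains the uniform estimates and the uniqueness theorem. The homogenized system is derived in Section \ref{s:conv}, and the error estimates are proved in Section \ref{s:hom}. Two auxiliary lemmas are proved in the Appendix.

\subsection{Function spaces and notations}
We write $\|\cdot\|_q$ for the spatial $L^q$ norm and $L^aX$ for $L^a(0,\tau;X)$, and we put $W=L^2H^2(\Omega)\cap H^1(0,\tau;L^2(\Omega))\subset C([0,\tau];H^1(\Omega))$. Norms of microscopic quantities are taken over $\Oe$. The symbol $\iint_U$ denotes integration over $(0,\tau)\times U$. For a periodic function $a$ we set $a^\ep(x)=a(x/\ep)$. We write $c=(c_1,\dots,c_P)$, and drop the index $i$ when a computation concerns one species. The positive constants $C$ and $\lambda$ do not depend on $\ep$.

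\section{The microscopic problem}\label{s:micro}

\subsection{Geometry of the microscopic domain}
Let $\Omega$ be a bounded connected domain of class $C^3$ and $Y=(0,1)^n$. Let $Y^s\ne\emptyset$ be open, with $\overline{Y^s}\subset Y$ and $\Gamma=\partial Y^s$ of class $C^3$. We assume that $Y^f=Y\setminus\overline{Y^s}$ is connected and put $\theta=|Y^f|$. For $\ep$ in a sequence tending to $0$, the domain $\Oe$ is obtained from $\Omega$ by removing $\ep(k+\overline{Y^s})$ for every $k\in\mathbb Z^n$ with $\ep(k+\overline Y)\subset\Omega$. Thus $\partial\Oe=\partial\Omega\cup\Gamma_\ep$, where $\Gamma_\ep$ is the boundary of the holes. We denote the indicator of $\Oe$ by $\chi_\ep$. There is a linear extension $v\mapsto\wt v$ from $H^1(\Oe)$ to $H^1(\Omega)$ with $\|\wt v\|_2\le C\|v\|_2$ and $\|\nabla\wt v\|_2\le C\|\nabla v\|_2$ \cite{CSJP}.

Let $w_k$ be a periodic solution of $\Delta w_k=0$ in $Y^f$, $(\mathbf e_k+\nabla w_k)\cdot\nu=0$ on $\Gamma$. By Schauder theory $w_k\in C^2(\overline{Y^f})$. We extend it to a periodic $C^1$ function on $\R^n$ and put $w=(w_1,\dots,w_n)$. Let $M$ be the matrix with columns $\mathbf e_k+\nabla w_k$. The cell problem gives
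\begin{equation}\label{A}
A:=\frac1\theta\int_{Y^f}M=\frac1\theta\int_{Y^f}M^TM ,
\end{equation}
and $A$ is symmetric and positive definite. The corrected version of a function $v$ on $\Omega$ is
\[
\K v=v+\ep w^\ep\cdot\nabla v,\qquad\text{so that}\qquad \nabla\K v=M^\ep\nabla v+\ep\nabla^2v\,w^\ep .
\]

\subsection{Assumptions on the data}
The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] $0<T<\infty$ and $z_i\in\mathbb Z$.
\item[(A2)] $D_i\in C^2([0,T]\times\overline\Omega)$ is strictly positive.
\item[(A3)] $\xi_\ep=\ep\xi_1(x,x/\ep)$ on $\Gamma_\ep$ and $\xi_\ep=\xi_2$ on $\partial\Omega$, where $\xi_1\in C^2(\overline\Omega\times\Gamma)$ is extended periodically and $\xi_2\in C^2(\partial\Omega)$. We put $g_0(x)=\theta^{-1}\int_\Gamma\xi_1(x,y)\,dS(y)$.
\item[(A4)] $0\le c_i^0\in C^2(\overline\Omega)$, $c^0_{i,\ep}\ge0$ and $\|c^0_{i,\ep}-c_i^0\|_\infty\le C\ep$.
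\item[(A5)] $\int_\Oe\sum_iz_ic^0_{i,\ep}+\int_{\partial\Oe}\xi_\ep=0$.
\end{itemize}
The setting of \cite{Bha} is the case $c^0_{i,\ep}=c_i^0$.

\subsection{Solutions of finite energy}
Both \eqref{micro} and \eqref{macro} have the weak form
\begin{gather}
-\iint_Uc_i\partial_t\varphi+\iint_UD_iB(\nabla c_i+z_ic_i\nabla\phi)\cdot\nabla\varphi=\int_Uc_i^{\rm in}\varphi(0),\label{NP}\\
\int_UB\nabla\phi\cdot\nabla\varphi=\int_U(\rho+g)\varphi+\int_{\partial U}\xi\varphi,\qquad\int_U\phi=0,\qquad\rho=\sum_iz_ic_i .\label{Poi}
\end{gather}
Here $(U,B,g,\xi,c^{\rm in})$ is $(\Oe,I,0,\xi_\ep,c^0_\ep)$ or $(\Omega,A,g_0,\xi_2/\theta,c^0)$. In the second case the data are compatible, as one sees by letting $\ep\to0$ in (A5) with Lemma \ref{l:osc} below. By extension and the scaled trace inequality on each cell, every $v\in H^1(U)$ satisfies
\begin{equation}\label{unif}
\|v\|_6\le C\|v\|_{H^1},\qquad\|v\|_4^2\le C\|v\|_2^{2-n/2}\|v\|_{H^1}^{n/2},\qquad\int_{\partial U}|\xi|v^2\le C\|v\|_2\|v\|_{H^1}.
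\end{equation}
The Poincar\'e inequality for functions of mean zero also holds uniformly in $\ep$.

\begin{definition}
Let $0<\tau\le T$, $c_i\ge0$ and $s_i=\sqrt{1+c_i}$. We call $(c,\phi)$ a \emph{finite-energy solution} on $[0,\tau]$ if
\[
\mathcal E:=\|\phi\|_{L^\infty H^1}+\sum_i\big(\|s_i\|_{L^\infty L^2}+\|s_i\|_{L^2H^1}+\|z_is_i\nabla\phi\|_{L^2L^2}\big)<\infty,
\]
\eqref{NP} holds for all $\varphi\in C^1([0,\tau]\times\overline U)$ with $\varphi(\tau)=0$, and \eqref{Poi} holds for a.e.\ $t$ and all $\varphi\in H^1(U)$. The solution is \emph{bounded} if moreover $c\in L^\infty L^\infty$. We call $\tau$ a \emph{regular time} if there is a bounded solution on $[0,\tau]$.
\end{definition}

No energy inequality is required. By \eqref{unif}, $\mathcal E$ controls $s_i$ in $L^{10/3}L^{10/3}$, hence $c_i$ in $L^{5/3}L^{5/3}$, and $\nabla c_i$ and the flux in $L^{5/4}L^{5/4}$. It also controls $c_i$ in $L^\infty L^1\cap L^1L^3$. A bounded solution satisfies $c_i\in L^2H^1$ and $\partial_tc_i\in L^2(H^1)'$, so $c_i\in C([0,\tau];L^2)$, and it conserves mass. By elliptic regularity it has $\phi\in L^\infty W^{2,6}\subset L^\infty W^{1,\infty}$, with a norm that may depend on $U$.

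\subsection{Existence of weak solutions}
The solutions in \cite{Bha} are limits of solutions $(c^\eta_\ep,\phi^\eta_\ep)$ of the \emph{app-PNP system}. In that system $r_i=\eta\nabla c_i^{\,p}$ is added to $\nabla c_i+z_ic_i\nabla\phi$ in \eqref{micro}, where $p\ge4$ is fixed and $0<\eta\le1$. We quote the following from \cite[Proposition 2.2, Lemmas 2.4, 3.1--3.3 and A.6]{Bha}. Let $c^0_{i,\ep}=c^0_i$. Then app-PNP solutions exist on $[0,T]$, and for small $\ep$, uniformly in $\ep$ and $\eta$,
\begin{equation}\label{app}
\|\phi\|_{L^\infty H^1}+\|s_i\|_{L^\infty L^2\cap L^2H^1}+\|Q_i\|_{L^2L^2}+\|\sqrt\eta\,c_i^{p/2}\|_{L^\infty L^2\cap L^2H^1}\le C,
\end{equation}
where $Q_i=(z_ic_i\nabla\phi+r_i)/s_i$. For fixed $\ep$ and a subsequence $\eta\to0$, the concentrations converge in $L^1L^1$ and the potentials converge weakly in $L^2H^1$ to a weak solution of \eqref{micro}.

\begin{proposition}\label{p:app}
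We have $\|r_i\|_{L^1L^1}\to0$ as $\eta\to0$, uniformly in $\ep$. The above weak solutions of \eqref{micro} have finite energy, and $\mathcal E\le C$.
\end{proposition}
\begin{proof}
The function $v=\sqrt\eta\,c^{p/2}$ is bounded in $L^{10/3}L^{10/3}$, and $\|v^{2/p}\|_{L^1L^1}\le C\eta^{1/p}$. Hence $v\to0$ in $L^2L^2$ and $r=2v\nabla v\to0$ in $L^1L^1$. Now fix $\ep$. By interpolation $c^\eta\to c$ in $L^1L^2$, so $c^\eta\nabla\phi^\eta\rightharpoonup c\nabla\phi$ in $L^1L^1$. Also $s^\eta\to s$ in $L^2L^2$. Any weak limit $Q$ of $Q^\eta$ therefore satisfies $sQ=zc\nabla\phi$. Since $zs\nabla\phi=Q+z\nabla\phi/s$, the claim follows from \eqref{app} by lower semicontinuity.
\end{proof}

\section{Uniform estimates and uniqueness}\label{s:est}
This section applies to both forms of \eqref{NP}--\eqref{Poi}.

\subsection{Estimates for bounded solutions}
\begin{lemma}\label{l:bounds}
A bounded solution on $[0,\tau]$ satisfies, with $C$ independent of $\ep$ and $\tau$,
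\begin{gather}
\frac d{dt}\|c_i\|_2^2\le C(1+\|\rho\|_2)^{4/(4-n)}\|c_i\|_2^2,\label{L2}\\
\|c_i\|_{L^\infty L^\infty}\le C(1+\|\rho\|_{L^\infty L^2})^{10}\|c_i^{\rm in}\|_\infty,\label{Linf}\\
\mathcal E+\|\rho\|_{L^2L^2}\le C.\label{En}
\end{gather}
The estimates \eqref{L2} and \eqref{Linf} remain valid if $\rho$ in \eqref{Poi} is any bounded function, not necessarily $\sum_iz_ic_i$.
\end{lemma}
\begin{proof}
Testing \eqref{Poi} with $\phi$ gives $\|\nabla\phi\|_2\le C(1+\|\rho\|_2)$. For $v\in H^1\cap L^\infty$ we test it with $Dv^2$ and use \eqref{unif}:
\begin{align*}
\Big|\int_UDB\nabla\phi\cdot\nabla v^2\Big|
&=\Big|\int_U\big(D(\rho+g)-B\nabla\phi\cdot\nabla D\big)v^2+\int_{\partial U}D\xi v^2\Big|\\
&\le C(1+\|\rho\|_2)\|v\|_2^{2-n/2}\|v\|_{H^1}^{n/2}.
\end{align*}
Let $q\ge2$ and $v=c^{q/2}$. The test function $qc^{q-1}$ gives
\[
\frac d{dt}\|v\|_2^2+\frac{4(q-1)}q\int_UDB\nabla v\cdot\nabla v=-(q-1)z\int_UDB\nabla\phi\cdot\nabla v^2 .
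\]
By Young's inequality,
\[
\frac d{dt}\|v\|_2^2+\lambda\|v\|_{H^1}^2\le C\big(q(1+\|\rho\|_2)\big)^{4/(4-n)}\|v\|_2^2 .
\]
The case $q=2$ is \eqref{L2}. We now iterate as in \cite{Ali}. Let $R=1+\|\rho\|_{L^\infty L^2}$. Since $\|v\|_2\le C\|v\|_1^{2/5}\|v\|_{H^1}^{3/5}$, we get
\[
\frac d{dt}\|v\|_2^2+\frac\lambda2\|v\|_2^2\le C(qR)^{10}\|v\|_1^2.
\]
Thus $N_q=\max\{\|c^{\rm in}\|_\infty,\|c\|_{L^\infty L^q}\}$ satisfies $N_q\le(CqR)^{10/q}N_{q/2}$. Taking $q=2,4,8,\dots$ and using conservation of mass, we obtain \eqref{Linf}.

For \eqref{En} put $\mu_i=\log(1+c_i)+z_i\phi$ and
\[
\mathcal F=\sum_i\int_U\big((1+c_i)\log(1+c_i)-c_i\big)+\frac12\int_UB\nabla\phi\cdot\nabla\phi .
\]
As $g$ and $\xi$ do not depend on time, $\mathcal F'=\sum_i\langle\partial_tc_i,\mu_i\rangle$. Since $\nabla c_i+z_ic_i\nabla\phi=s_i^2\nabla\mu_i-z_i\nabla\phi$ and $s_i\ge1$, it follows that $\mathcal F'+\lambda\sum_i\|s_i\nabla\mu_i\|_2^2\le C\mathcal F$. So $\phi$ is bounded in $L^\infty H^1$ and $s_i\nabla\mu_i$ in $L^2L^2$. Following \cite{BFPR}, we expand, with $|X|_B^2=BX\cdot X$,
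\[
\sum_i|s_i\nabla\mu_i|_B^2=\sum_i\big(4|\nabla s_i|_B^2+|z_is_i\nabla\phi|_B^2\big)+2B\nabla\phi\cdot\nabla\rho .
\]
Conservation of mass gives $\|s_i\|_2\le C$. Hence \eqref{Poi} and \eqref{unif} yield
\[
\int_UB\nabla\phi\cdot\nabla\rho=\int_U(\rho+g)\rho+\int_{\partial U}\xi\rho\ge\frac12\|\rho\|_2^2-C-C\sum_i\|\nabla s_i\|_2 .
\]
Absorbing the last term proves \eqref{En}.
\end{proof}

\subsection{Weak--strong uniqueness}
\begin{theorem}\label{t:uniq}
If $(\bar c,\bar\phi)$ is a bounded solution on $[0,\tau]$, then every finite-energy solution $(c,\phi)$ on $[0,\tau]$ with the same data equals $(\bar c,\bar\phi)$.
\end{theorem}
\begin{proof}
Constants in this proof may depend on $U$ and on the two solutions. Let $K=1+\max_i\|\bar c_i\|_{L^\infty L^\infty}$ and
\[
u_i=c_i-\bar c_i,\quad m_i=K+u_i,\quad v_i=\sqrt{m_i}-\sqrt K,\quad \ell_i=\log(m_i/K),\quad\psi=\phi-\bar\phi .
\]
Then $1+c_i\le m_i\le K(1+c_i)$ and $v_i\in L^\infty L^2\cap L^2H^1$. The function $m_i$ solves the continuity equation with initial value $K$ and flux
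\[
J_i=-D_iB(\nabla u_i+z_iu_i\nabla\bar\phi+z_ic_i\nabla\psi),\qquad J_i/\sqrt{m_i}\in L^2L^2 .
\]
Put $h(m)=m\log(m/K)-m+K$. Lemma \ref{l:chain}, with $a$ equal to $1/D_i$ times a cut-off in time, gives for a.e.\ $t$
\begin{equation}\label{rel}
\int_U\frac{h(m_i(t))}{D_i(t)}=\int_0^t\!\!\int_U\Big(\frac{J_i\cdot\nabla m_i}{D_im_i}+\ell_iJ_i\cdot\nabla\frac1{D_i}+h(m_i)\,\partial_t\frac1{D_i}\Big).
\end{equation}
Since $c_i=m_i-(K-\bar c_i)$,
\[
\frac{J_i\cdot\nabla m_i}{D_im_i}=-4|\nabla v_i|_B^2-z_iB\nabla\psi\cdot\nabla u_i+\frac{z_i}{m_i}B\big((K-\bar c_i)\nabla\psi-u_i\nabla\bar\phi\big)\cdot\nabla u_i .
\]
The last term is at most $C(|\nabla\psi|+|v_i|)|\nabla v_i|$. The middle term is integrable because $z_is_i\nabla\psi\in L^2L^2$, and its sum over $i$ has a sign. Indeed, for a.e.\ $t$ the function $\varrho=\sum_iz_iu_i$ lies in $W^{1,3/2}\subset L^2$, and $\psi\in H^2$ solves the homogeneous Neumann problem with right-hand side $\varrho$. Therefore
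\[
\int_UB\nabla\psi\cdot\nabla\varrho=\int_U\varrho^2\ge0 .
\]
For the other terms in \eqref{rel} we use the following elementary bounds, valid for $m\ge1$:
\begin{gather*}
v^2\le h(m),\qquad h(m)+|u\ell|\le C(v^2+|v|^{9/4}),\\
\sqrt m\,|\ell|\le C(|v|+|v|^{5/4}),\qquad m|\ell|\le C(|v|+|v|^{9/4}).
\end{gather*}
Summing over $i$ and applying Young's inequality, we arrive at
\[
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\le C\int_0^t\Big(\|v\|_2^2+\|v\|_{5/2}^{5/2}+\|\nabla\psi\|_2\|v\|_{9/2}^{9/4}+\|\nabla\psi\|_2^2\Big).
\]
Here $\|\nabla\psi\|_2\le C\|u\|_{6/5}\le C(\|v\|_2+\|v\|_{12/5}^2)$. Interpolation gives
\[
\|v\|_{5/2}^{5/2}\le\|v\|_2^{7/4}\|v\|_6^{3/4},\qquad\|v\|_{9/2}^{9/4}\le\|v\|_2^{3/8}\|v\|_6^{15/8},\qquad\|v\|_{12/5}^4\le\|v\|_2^3\|v\|_6 .
\]
Since $\|v\|_2$ and $\|\nabla\psi\|_2$ are bounded in time, the integrand on the right is at most $\kappa\|\nabla v\|_2^2+C_\kappa\|v\|_2^2$ for every $\kappa>0$. Gr\"onwall's lemma gives $v=0$, and hence $\psi=0$.
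\end{proof}

\subsection{Existence of bounded solutions}
\begin{proposition}\label{p:exist}
The set of regular times is either $(0,T]$, or $(0,T^*)$ with $0<T^*\le T$ and $\int_0^{T^*}\|\rho\|_2^4\,dt=\infty$. The time $T$ is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$;
\item[(ii)] all nonzero $z_i$ have the same sign;
\item[(iii)] at most two of the $z_i$ are nonzero;
\item[(iv)] $\max_i\|c_i^{\rm in}\|_\infty\le\delta_0$, where $\delta_0>0$ depends only on the constant in \eqref{Linf}, on $|\Omega|$ and on the $z_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $N>0$. Given $\hat c\in L^2L^2$, solve \eqref{Poi} with $\rho=\sum_iz_i\min\{|\hat c_i|,N\}+\kappa(t)$, where $\kappa(t)$ is the constant that makes the problem solvable. Then $\nabla\phi$ is bounded in $L^\infty L^\infty$ independently of $\hat c$. The linear equations \eqref{NP} have unique solutions in $L^2H^1$, and these are nonnegative and bounded by standard linear theory \cite[Chapter III]{LSU}. The map $\hat c\mapsto c$ is continuous on $L^2L^2$ and has relatively compact range by the Aubin--Lions lemma. So it has a fixed point.

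At the fixed point $\|\rho\|_2\le C(1+\|c\|_2)$, with $C$ independent of $N$. By \eqref{L2}, $\|c\|_2$ stays bounded for a time which depends only on $\|c^{\rm in}\|_2$. By \eqref{Linf}, the truncation is inactive during that time if $N$ is large. Then $\kappa=0$ by conservation of mass, and we have a bounded solution. It is unique by Theorem \ref{t:uniq}, and by \eqref{Linf} it can be continued as long as $\|\rho\|_2$ is bounded. Together with \eqref{L2}, this proves the first assertion.

Case (i) follows from \eqref{L2} and \eqref{En}. In case (iv), \eqref{Linf} and continuity keep $\|\rho\|_2\le1$. In cases (ii) and (iii) we have $\rho\sum_iz_i|z_i|c_i^2\ge0$. We test the $i$-th equation with $2|z_i|c_i/D_i$ and use \eqref{Poi} with $\varphi=c_i^2$. This gives
\begin{multline*}
\frac d{dt}\sum_i|z_i|\int_U\frac{c_i^2}{D_i}+\lambda\sum_i|z_i|\,\|\nabla c_i\|_2^2+\int_U\rho\sum_iz_i|z_i|c_i^2\\
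\le C\sum_i|z_i|\Big(\int_U\big(c_i^2+c_i|\nabla c_i|+c_i^2|\nabla\phi|\big)+\int_{\partial U}|\xi|c_i^2\Big).
\end{multline*}
By \eqref{En} and \eqref{unif}, the last bracket is at most $C\|c_i\|_2^{1/2}\|c_i\|_{H^1}^{3/2}$. The inequalities of Young and Gr\"onwall now bound $\|z_ic_i\|_2$, and hence $\|\rho\|_2$.
\end{proof}

\section{Convergence of solutions of microscopic PNP}\label{s:conv}

\subsection{Oscillating integrals}
Let $L_\ep=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<3\ep\}$ and
\[
\beta(f,\varphi)=\int_\Omega(\chi_\ep-\theta)f\varphi,\qquad
\Rem(F,\varphi)=\int_\Oe M^\ep F\cdot\nabla\varphi-\theta\int_\Omega AF\cdot\nabla\varphi .
\]
The next lemma is classical in nature; compare \cite[Chapter 1]{JKO}.

\begin{lemma}\label{l:osc}
For bounded periodic $a$ and $f\in W^{1,1}(\Omega)$,
\begin{equation}\label{avg}
\Big|\int_\Oe a^\ep f-\int_{Y^f}a\int_\Omega f\Big|+\Big|\int_{\Gamma_\ep}\xi_\ep f-\theta\int_\Omega g_0f\Big|\le C\ep\|f\|_{W^{1,1}} .
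\end{equation}
In particular $|\beta(f,\varphi)|\le C\ep\|f\|_{H^1}\|\varphi\|_{H^1}$. For $\varphi\in W^{1,q}(\Omega)$ and $F\in W^{1,q'}(\Omega)^n$, $1<q<\infty$,
\begin{equation}\label{R0}
|\Rem(F,\varphi)|\le C\ep\int_\Omega|\nabla F||\nabla\varphi|+C\int_{L_\ep}|F||\nabla\varphi| .
\end{equation}
Consequently, for $F\in H^1$, $\varphi\in H^1$ and $\zeta\in H^2$,
\begin{equation}\label{R}
|\Rem(F,\varphi)|\le C\sqrt\ep\,\|F\|_{H^1}\|\varphi\|_{H^1},\qquad|\Rem(F,\K\zeta)|\le C\ep\|F\|_{H^1}\|\zeta\|_{H^2}.
\end{equation}
\end{lemma}
\begin{proof}
The trace theorem on the surfaces parallel to $\partial\Omega$ gives $\|f\|_{L^1(L_\ep)}\le C\ep\|f\|_{W^{1,1}}$. Applied to $f^2$, this yields $\|f\|_{L^2(L_\ep)}\le C\sqrt\ep\|f\|_{H^1}$. The first bound controls the contribution to \eqref{avg} of the cells that meet $\partial\Omega$. On each remaining cell, replace $f$ by its mean and freeze the first argument of $\xi_1$. The scaled Poincar\'e and trace inequalities then give \eqref{avg}.

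The columns of $b=\chi_{Y^f}M-\theta A$ are bounded, periodic, divergence free and of mean zero. Let $f_{jk}$ be a periodic solution of $\Delta f_{jk}=b_{jk}$ and put $\sigma_{ljk}=\partial_lf_{jk}-\partial_jf_{lk}$. Then $\sigma$ is bounded and skew in $(l,j)$, and $\sum_l\partial_l\sigma_{ljk}=b_{jk}$. Choose $0\le\vartheta\le1$ with $|\nabla\vartheta|\le C/\ep$, equal to $1$ outside $L_\ep$ and to $0$ within distance $2\ep$ of $\partial\Omega$. On the support of $\vartheta$ we have $\chi_\ep=\chi_{Y^f}^\ep$. By skew symmetry,
\[
\Rem(\vartheta F,\varphi)=-\ep\sum_{l,j,k}\int_\Omega\sigma^\ep_{ljk}\,\partial_l(\vartheta F_k)\,\partial_j\varphi,
\]
first for smooth $\varphi$ and then by density. Since $(1-\vartheta)F$ is supported in $\overline{L_\ep}$, \eqref{R0} follows. Finally, \eqref{R} follows from \eqref{R0}, the bound in $L^2(L_\ep)$, and its consequence $\|\nabla\K\zeta\|_{L^2(L_\ep)}\le C\sqrt\ep\|\zeta\|_{H^2}$.
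\end{proof}

\subsection{Derivation of homogenized PNP}
\begin{theorem}\label{t:conv}
Let $0<\tau\le T$. Let $(c_\ep,\phi_\ep)$ be finite-energy solutions of \eqref{micro} on $[0,\tau]$ with $\sup_\ep\mathcal E<\infty$, or app-PNP solutions satisfying \eqref{app} with $\eta=\eta(\ep)\to0$. Then every subsequence has a further subsequence along which $\wt{\phi_\ep}\to\phi_0$ weakly$^*$ in $L^\infty H^1(\Omega)$ and
\[
\|c_{i,\ep}-c_{i,0}\|_{L^aL^q(\Oe)}\to0\qquad\text{whenever }1\le a,q<\infty,\quad\frac1a+\frac3{2q}>\frac32 .
\]
The limit $(c_0,\phi_0)$ is a finite-energy solution of \eqref{macro}.
\end{theorem}

By Proposition \ref{p:app} this applies to the solutions of \cite{Bha}. So the conclusion of \cite[Theorem 5.1(b)]{Bha} holds without its additional hypothesis.

\begin{proof}
In both cases the flux is $-D(\nabla c_\ep+zc_\ep\nabla\phi_\ep+r_\ep)$, where $\|r_\ep\|_{L^1L^1}\to0$ and $Q_\ep=(zc_\ep\nabla\phi_\ep+r_\ep)/s_\ep$ is bounded in $L^2L^2$. Extend $s_\ep$ to $\Omega$ as $\max\{\wt{s_\ep},1\}$, and $c_\ep$ as $s_\ep^2-1$. Then $s_\ep$ is bounded in $L^\infty L^2(\Omega)\cap L^2H^1(\Omega)$, and $c_\ep$ in $L^\infty L^1\cap L^1L^3\cap L^{5/4}W^{1,5/4}$.

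\emph{Compactness.} For $\varphi\in C^1(\overline\Omega)$, the equation shows that $t\mapsto\int_\Oe c_\ep\varphi$ is bounded in $W^{1,1}(0,\tau)$. By \eqref{avg}, the functions $t\mapsto\int_\Omega c_\ep\varphi$ are therefore relatively compact in $L^1(0,\tau)$. By Rellich's theorem, for every $\kappa>0$ there are finitely many $\varphi_k\in C^1(\overline\Omega)$ such that
\[
\|f\|_1\le\kappa\|f\|_{W^{1,1}}+\sum_k\Big|\int_\Omega f\varphi_k\Big|\qquad\text{for all }f\in W^{1,1}(\Omega).
\]
Hence a subsequence of $c_\ep$ converges in $L^1L^1(\Omega)$ to some $c_0$. Interpolation gives the stated range of $(a,q)$, which contains $(1,2)$. Also $s_\ep\to s_0=\sqrt{1+c_0}$ in $L^2L^2$. We may assume that $\wt{\phi_\ep}\to\phi_0$ weakly$^*$ in $L^\infty H^1$.

\emph{Passage to the limit.} For $F\in C^1([0,\tau]\times\overline\Omega)^n$, \eqref{R0} and weak convergence give
\[
\iint_\Oe M^\ep F\cdot\nabla c_\ep\to\theta\iint_\Omega AF\cdot\nabla c_0,\qquad
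\iint_\Oe M^\ep F\cdot\nabla\phi_\ep\to\theta\iint_\Omega AF\cdot\nabla\phi_0 .
\]
Since $\nabla\phi_\ep$ is bounded in $L^\infty L^2$, the second limit persists if $F$ is replaced by a sequence converging in $L^1L^2$. Thus
\begin{equation}\label{drift}
\iint_\Oe c_\ep M^\ep F\cdot\nabla\phi_\ep\to\theta\iint_\Omega c_0AF\cdot\nabla\phi_0 .
\end{equation}
Test both microscopic equations with $\K\zeta$, where $\zeta$ is smooth and $\zeta(\tau)=0$. Uniformly, $\K\zeta\to\zeta$, $\partial_t\K\zeta\to\partial_t\zeta$ and $\nabla\K\zeta-M^\ep\nabla\zeta\to0$. The three limits above and \eqref{avg} give the weak form of \eqref{macro} and $\int_\Omega\phi_0=0$.

It remains to check that $zs_0\nabla\phi_0\in L^2L^2$. Let $Q_0$ be a weak $L^2L^2$ limit of $\chi_\ep(M^\ep)^TQ_\ep$. By \eqref{drift}, $s_0Q_0=\theta zc_0A\nabla\phi_0$. So $zc_0\nabla\phi_0/s_0\in L^2L^2$, which suffices.
\end{proof}

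\section{The homogenized problem}\label{s:hom}

\subsection{Optimal error estimate}
\begin{theorem}\label{t:main}
Let $\tau$ be a regular time for \eqref{macro}, with bounded solution $(c_0,\phi_0)$. There are $\ep_0>0$ and $C$ such that, for $\ep\le\ep_0$, problem \eqref{micro} has exactly one finite-energy solution on $[0,\tau]$, and
\begin{gather}
\|c_\ep\|_{L^\infty L^\infty}\le C,\label{m1}\\
\|c_\ep-c_0\|_{L^\infty L^2}+\|c_\ep-\K c_0\|_{L^2H^1}+\|\phi_\ep-\K\phi_0\|_{L^\infty H^1}\le C\sqrt\ep,\label{m2}\\
\|c_\ep-c_0\|_{L^2L^2}+\|\phi_\ep-\phi_0\|_{L^2L^2}\le C\ep .\label{m3}
\end{gather}
If $\nabla c_{i,0}\not\equiv0$ on $(0,\tau)\times\Omega$, then
\begin{equation}\label{m4}
\liminf_{\ep\to0}\ep^{-1}\|c_{i,\ep}-c_{i,0}\|_{L^2L^2}>0,
\end{equation}
and the same holds for the potential if $\nabla\phi_0\not\equiv0$.

One can take $\tau=T$ if $n=2$, and also in cases (ii)--(iv) of Proposition \ref{p:exist}. In all cases the regular times form a nonempty interval. Conversely, if solutions of \eqref{micro} on an interval $[0,\tau]$ satisfy \eqref{m1} along some sequence $\ep\to0$, then $\tau$ is regular for \eqref{macro}.
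\end{theorem}

\begin{proof}
The assertions on regular times follow from Proposition \ref{p:exist}. For the converse, \eqref{En} allows us to apply Theorem \ref{t:conv}, and the limit is bounded. By Theorem \ref{t:uniq}, it remains to construct a bounded solution of \eqref{micro} satisfying \eqref{m1}--\eqref{m4}.

\medskip\noindent\textbf{Step 1: Regularity and notation.}
We know that $\phi_0\in L^\infty W^{2,6}$, so $\nabla\cdot(Dc_0A\nabla\phi_0)\in L^2L^2$. Hence each $c_{i,0}$ solves a linear equation
\[
D^{-1}\partial_tc-\nabla\cdot A\nabla c\in L^2L^2,\qquad A\nabla c\cdot\nu+z\theta^{-1}\xi_2c=0,\qquad c(0)\in H^1 .
\]
This Robin operator is self-adjoint and independent of time, with form domain $H^1$ and domain contained in $H^2$. Testing Galerkin approximations with their time derivative gives $c_{i,0}\in W$. It follows that
\[
G_i:=\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0\in L^2H^1\cap L^\infty L^2 .
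\]
For a bounded solution of \eqref{micro} put
\[
d=c_\ep-c_0,\quad e=c_\ep-\K c_0,\quad\psi=\phi_\ep-\K\phi_0,\quad X=\nabla c_\ep+zc_\ep\nabla\phi_\ep-M^\ep G .
\]
Then $d=e+\ep w^\ep\cdot\nabla c_0$, and a direct computation gives
\begin{equation}\label{X}
X=\nabla e+z\,e\,M^\ep\nabla\phi_0+zc_\ep\nabla\psi+X',
\end{equation}
where $X'=\ep\big[\nabla^2c_0\,w^\ep+z(w^\ep\cdot\nabla c_0)M^\ep\nabla\phi_0+zc_\ep\nabla^2\phi_0\,w^\ep\big]$.

Subtract the two Poisson equations, the homogenized one being multiplied by $\theta$. The integrals over $\partial\Omega$ cancel. By \eqref{avg}, for all $\varphi\in H^1(\Omega)$ and uniformly in time,
\begin{equation}\label{P1}
\int_\Oe\nabla\psi\cdot\nabla\varphi=\sum_iz_i\int_\Oe d_i\varphi-\Rem(\nabla\phi_0,\varphi)+O(\ep\|\varphi\|_{H^1}),\qquad\int_\Oe\psi=O(\ep).
\end{equation}
Taking $\varphi=\wt\psi$ and using \eqref{R} and the Poincar\'e inequality, we get
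\begin{equation}\label{P2}
\|\psi\|_{H^1}\le C(\|d\|_2+\sqrt\ep).
\end{equation}

\medskip\noindent\textbf{Step 2: Proof of \eqref{m1} and \eqref{m2}.}
The function $\K c_0$ may have no time derivative in $L^2$, so we average in time. Put $F=DAG$. For $t<0$ set $c_0(t)=c^0$ and $F(t)=0$. For $0<h\le\ep$, the difference $c_0-c_0(\cdot-h)$ is $O(h)$ in $L^2L^2$ and $O(1)$ in $L^2H^2$. It is therefore $O(\sqrt h)$ in $L^2H^1$. By the Poisson equation, $\partial_t\nabla\phi_0\in L^2L^2$. Together with $F\in L^\infty L^2$, this shows that $F-F(\cdot-h)$ is $O(\sqrt h)$ in $L^2L^2$.

Let $\hat c$ and $\hat F$ be the averages of $c_0$ and $F$ over $(t-\ep,t)$. Then $\hat c(0)=c^0$, $\hat c$ is bounded in $W$, and $\int_\Omega\partial_t\hat c\,\varphi=-\int_\Omega\hat F\cdot\nabla\varphi$ for $\varphi\in H^1(\Omega)$. Moreover,
\begin{equation}\label{hat}
\|\hat c-c_0\|_{L^\infty L^2}+\|\hat c-c_0\|_{L^2H^1}+\|\hat F-F\|_{L^2L^2}+\ep\|\partial_t\hat c\|_{L^2H^1}\le C\sqrt\ep .
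\end{equation}
Hence $u=c_\ep-\K\hat c$ satisfies $\|u(0)\|_2\le C\ep$ and
\begin{equation}\label{ude}
\|u-d\|_{L^\infty L^2}+\|u-e\|_{L^2H^1}\le C\sqrt\ep .
\end{equation}
For $\varphi\in H^1(\Oe)$ its equation reads
\[
\langle\partial_tu,\varphi\rangle+\int_\Oe DX\cdot\nabla\varphi
=-\ep\int_\Oe(w^\ep\cdot\nabla\partial_t\hat c)\varphi-\beta(\partial_t\hat c,\wt\varphi)+\theta\int_\Omega(\hat F-F)\cdot\nabla\wt\varphi-\Rem(DG,\wt\varphi).
\]
By Lemma \ref{l:osc} and \eqref{hat}, the right-hand side is at most $\gamma(t)\|\varphi\|_{H^1}$. Here and below $\gamma$ denotes a function with $\|\gamma\|_{L^2_t}\le C\sqrt\ep$.

Suppose that the bounded solution of \eqref{micro} exists on $[0,t_1]$, where $t_1\le\tau$, and that $\|d\|_2\le1$ there. Then \eqref{Linf} gives $c_\ep\le C$ on $[0,t_1]$. By \eqref{X}, \eqref{P2} and \eqref{ude}, we have $\|X-\nabla u\|_2\le C\|u\|_2+\gamma(t)$, with norms taken over all species. Choosing $\varphi=u$ and summing over the species, we obtain
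\[
\frac d{dt}\|u\|_2^2+\lambda\|\nabla u\|_2^2\le C\|u\|_2^2+C\gamma^2 .
\]
With Gr\"onwall's lemma, \eqref{ude} and \eqref{P2}, this gives \eqref{m2} on $[0,t_1]$, with a constant independent of $t_1$. For small $\ep$ we thus have $\|d\|_2\le1/2$ on $[0,t_1]$. Since $\|d(0)\|_2\le C\ep$, continuity and Proposition \ref{p:exist} show that the solution exists on $[0,\tau]$ and satisfies \eqref{m1} and \eqref{m2}.

\medskip\noindent\textbf{Step 3: Duality for the potential.}
Let $\Theta\in H^2(\Omega)$. By \eqref{R} and \eqref{m2}, $\theta\int_\Omega A\nabla\Theta\cdot\nabla\wt\psi$ differs from $\int_\Oe\nabla\K\Theta\cdot\nabla\psi$ by $O(\ep\|\Theta\|_{H^2})$. We apply \eqref{P1} with $\varphi=\K\Theta$ and use the second bound in \eqref{R}. Uniformly in time, this gives
\begin{equation}\label{P3}
\theta\int_\Omega A\nabla\Theta\cdot\nabla\wt\psi=\sum_iz_i\int_\Oe d_i\Theta+O(\ep\|\Theta\|_{H^2}).
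\end{equation}
The mean of $\wt\psi$ over $\Omega$ is $O(\ep)$ by \eqref{P1} and \eqref{avg}. Let $\Theta$ solve the homogeneous Neumann problem for $-\nabla\cdot A\nabla$ whose right-hand side is $\wt\psi$ minus its mean. Then \eqref{P3} gives $\|\psi\|_2\le C(\|d\|_2+\ep)$. To prove \eqref{m3}, it is therefore enough to show that $\|\wt e\|_{L^2L^2}\le C\ep$.

\medskip\noindent\textbf{Step 4: Duality for the concentrations.}
Let $(\zeta,\Theta,H)$ be given by Lemma \ref{l:adj} with $f=\wt e$. Put $N=\|\wt e\|_{L^2L^2}+\ep$. Since $\|f\|_{L^2H^1}\le C\sqrt\ep\le CN/\sqrt\ep$, that lemma gives
\begin{equation}\label{zeta}
\|\zeta\|_W+\sqrt\ep\,\|\partial_t\zeta\|_{L^2H^1}+\|H\|_{L^1H^1}+\|\Theta\|_{L^1H^2}+\|\Theta\|_{L^2H^1}\le CN .
\end{equation}
We write $\simeq$ for equality up to $O(\ep N)$. The function $Z=\K\zeta$ lies in $L^2H^1$, has $\partial_tZ\in L^2L^2$, and vanishes at $t=\tau$. We test both Nernst--Planck equations with $Z$ and subtract $\theta$ times the homogenized identity from the microscopic one:
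\begin{equation}\label{dual}
\iint_\Oe(-d\,\partial_tZ+DX\cdot\nabla Z)=\int_\Oe d(0)Z(0)-\int_0^\tau\Rem(DG,Z)\,dt-\int_0^\tau\beta(\partial_tc_0,Z)\,dt .
\end{equation}

\emph{The right-hand side of \eqref{dual}.} The first two terms are $\simeq0$ by (A4) and \eqref{R}. In the third we may replace $Z$ by $\zeta$, since $\partial_tc_0\in L^2L^2$. Put $v=c_0-c^0$, so that $v(0)=0$. Reflect $v$ evenly across $t=\tau$ and $\zeta$ evenly across $t=0$, and then extend both by zero. The extensions belong to $L^2(\R;H^2)\cap H^1(\R;L^2)$, and their time supports overlap only in $[0,\tau]$. Let $\mathsf F$ denote the Fourier transform in time. By Plancherel's theorem and the inequality $\|\cdot\|_{H^1}^2\le C\|\cdot\|_2\|\cdot\|_{H^2}$,
\[
\Big|\int_0^\tau\beta(\partial_tv,\zeta)\,dt\Big|\le C\ep\int_\R|\omega|\,\|\mathsf Fv\|_{H^1}\|\mathsf F\zeta\|_{H^1}\,d\omega\le C\ep\|v\|_W\|\zeta\|_W .
\]
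So the right-hand side of \eqref{dual} is $\simeq0$.

\emph{The time derivative.} By \eqref{m2} and \eqref{zeta},
\begin{equation}\label{d1}
\iint_\Oe d\,\partial_tZ\simeq\iint_\Oe e\,\partial_t\zeta\simeq\theta\iint_\Omega\wt e\,\partial_t\zeta .
\end{equation}
Indeed, the three errors are bounded by constant multiples of $\ep\|d\|_{L^2L^2}\|\partial_t\zeta\|_{L^2H^1}$, $\ep\|\partial_t\zeta\|_{L^2L^2}$ and $\ep\|e\|_{L^2H^1}\|\partial_t\zeta\|_{L^2H^1}$.

\emph{The flux.} As $X$ is bounded in $L^2L^2$, we may replace $\nabla Z$ by $M^\ep\nabla\zeta$. We insert \eqref{X}, with $c_\ep=c_0+d$. The remainder $X'$ is $O(\ep)$ in $L^2L^2$ by \eqref{m1}. The quadratic term satisfies
\[
\iint_\Oe|d|\,|\nabla\psi|\,|\nabla\zeta|\le\|d\|_{L^2L^3}\|\nabla\psi\|_{L^\infty L^2}\|\nabla\zeta\|_{L^2L^6}\le C\ep N,
\]
because $\|d\|_{L^2L^3}\le C\|e\|_{L^2H^1}+C\ep\|c_0\|_{L^2H^2}\le C\sqrt\ep$. Three linear terms remain. By \eqref{R} and \eqref{m2},
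\begin{equation}\label{d2}
\iint_\Oe D\nabla e\cdot M^\ep\nabla\zeta\simeq\theta\iint_\Omega DA\nabla\zeta\cdot\nabla\wt e .
\end{equation}
By \eqref{avg}, applied to the entries of $M^TM$, and by \eqref{A},
\begin{equation}\label{d3}
\iint_\Oe zD\,e\,M^\ep\nabla\phi_0\cdot M^\ep\nabla\zeta\simeq\theta\iint_\Omega zD\,\wt e\,A\nabla\phi_0\cdot\nabla\zeta ,
\end{equation}
the error being at most $C\ep\|e\|_{L^2H^1}\|\zeta\|_{L^2H^2}$. We sum the last term over the species, recalling that $H=\sum_iz_iD_ic_{i,0}\nabla\zeta_i$. Using in turn \eqref{R}, the definition of $\Theta$, \eqref{P3} and \eqref{avg}, we find
\begin{equation}\label{d4}
\begin{aligned}
\iint_\Oe M^\ep H\cdot\nabla\psi&\simeq\theta\iint_\Omega AH\cdot\nabla\wt\psi=\theta\iint_\Omega A\nabla\Theta\cdot\nabla\wt\psi\\
&\simeq\sum_iz_i\iint_\Oe d_i\Theta\simeq\theta\sum_iz_i\iint_\Omega\wt{e_i}\,\Theta .
\end{aligned}
\end{equation}
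By \eqref{d1}--\eqref{d4}, the left-hand side of \eqref{dual}, summed over $i$, equals up to $O(\ep N)$ the left-hand side of the adjoint system \eqref{adj} tested with $\theta\wt e$. Therefore
\[
\theta\|\wt e\|_{L^2L^2}^2\le C\ep\big(\|\wt e\|_{L^2L^2}+\ep\big),
\]
which proves \eqref{m3}.

\medskip\noindent\textbf{Step 5: Proof of \eqref{m4}.}
Let $\Xi\in C_c^\infty(Y^f)^n$ be extended periodically and let $\varphi\in C_c^\infty((0,\tau)\times\Omega)$. By \eqref{m2}, $\nabla d-(M^\ep-I)\nabla c_0\to0$ in $L^2L^2$. Integrating by parts, we get
\[
C\ep^{-1}\|d_i\|_{L^2L^2}\ge\Big|\iint_\Oe\varphi\,\Xi^\ep\cdot\nabla d_i\Big|\longrightarrow\Big|\iint_\Omega\varphi\,b\cdot\nabla c_{i,0}\Big|,\qquad b_k=\int_{Y^f}\Xi\cdot\nabla w_k .
\]
The fields $\nabla w_k$ are linearly independent on $Y^f$. Indeed, $\sum_k\alpha_k\nabla w_k=0$ implies $\alpha\cdot\nu=0$ on $\Gamma$. At a point where $\alpha\cdot y$ is maximal on $\Gamma$, this forces $\alpha=0$. Hence every $b\in\R^n$ arises from some $\Xi$, and the limit is positive for suitable $\Xi$ and $\varphi$. The same argument applies to $\phi_\ep-\phi_0$.
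\end{proof}

\subsection{Commutation of the two limits}
\begin{corollary}\label{c:comm}
Let $c^0_{i,\ep}=c_i^0$ and let $\tau$ be a regular time for \eqref{macro}; for instance, let $n=2$ and $\tau=T$. Then the app-PNP solutions satisfy
\[
\lim_{(\ep,\eta)\to(0,0)}\|c^\eta_\ep-c_0\|_{L^1((0,\tau)\times\Oe)}=0 .
\]
In particular, both orders of taking the limits $\ep\to0$ and $\eta\to0$ lead to the solution of \eqref{macro}.
\end{corollary}
\begin{proof}
By Theorem \ref{t:conv}, every sequence $(\ep,\eta)\to(0,0)$ has a subsequence along which $c^\eta_\ep$ converges to a finite-energy solution of \eqref{macro}. This solution is $c_0$ by Theorem \ref{t:uniq}.
\end{proof}

\appendix
\section{Appendix}

The first lemma is a version, for nonconvex domains, of the chain rule for the entropy which is familiar from the theory of gradient flows \cite{AGS}.

\begin{lemma}[Chain rule]\label{l:chain}
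Let $m\ge1$, $\sqrt m\in L^\infty L^2(U)\cap L^2H^1(U)$ and $J/\sqrt m\in L^2L^2$. Let $K\ge1$, and suppose that
\[
\iint_U(m\,\partial_t\varphi+J\cdot\nabla\varphi)+\int_UK\varphi(0)=0
\]
for all $\varphi\in C^1([0,\tau]\times\overline U)$ with $\varphi(\tau)=0$. Let $h(m)=m\log(m/K)-m+K$. Then, for all $a\in C^1([0,\tau]\times\overline U)$ vanishing near $t=\tau$,
\[
\iint_U\Big(h(m)\partial_ta+h'(m)J\cdot\nabla a+a\,\frac{J\cdot\nabla m}m\Big)=0 .
\]
\end{lemma}
\begin{proof}
Set $m=K$ and $J=0$ for $t<0$, and extend $a$ to negative times with compact support. By a partition of unity we may assume that $a$ is supported in an interior ball or in a boundary chart. In a chart, flatten the boundary by $\Psi(x)=(x',x_n-\gamma(x'))$, which preserves volume, and replace $J$ by $(D\Psi\,J)\circ\Psi^{-1}$. The hypotheses and the conclusion are unchanged. Then reflect $m$, $a$ and the tangential components of $J$ evenly, and the normal component of $J$ oddly. We may thus assume that $\partial_tm+\nabla\cdot J=0$ in an open subset of $\R^{1+n}$, and that $a$ is Lipschitz with compact support in this set.

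The space-time mollifications $m_\delta$ and $J_\delta$ satisfy
\[
\partial_th(m_\delta)+\nabla\cdot\big(h'(m_\delta)J_\delta\big)=\frac{J_\delta\cdot\nabla m_\delta}{m_\delta}.
\]
Locally, $m_\delta\to m$ in $L^{5/3}$ and $J_\delta\to J$ in $L^{5/4}$. Also $\log m_\delta\to\log m$ in $L^5$, because $m\ge1$. So the left-hand side converges in the sense needed to test with $a$. By the Cauchy--Schwarz inequality,
\[
\frac{|J_\delta|^2+|\nabla m_\delta|^2}{m_\delta}\le\Big(\frac{|J|^2+|\nabla m|^2}m\Big)_\delta ,
\]
and this upper bound converges in $L^1_{\rm loc}$. The generalized dominated convergence theorem gives $J_\delta\cdot\nabla m_\delta/m_\delta\to J\cdot\nabla m/m$ in $L^1_{\rm loc}$.
\end{proof}

\begin{lemma}[Adjoint problem]\label{l:adj}
Let $(c_0,\phi_0)$ be a bounded solution of \eqref{macro} with $c_0\in W^P$, and let $f\in L^2H^1(\Omega)^P$. There is $\zeta\in W^P$ with
\begin{equation}\label{adj}
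-\partial_t\zeta_i-\nabla\cdot(D_iA\nabla\zeta_i)+z_iD_iA\nabla\phi_0\cdot\nabla\zeta_i+z_i\Theta=f_i,\qquad A\nabla\zeta_i\cdot\nu=0,\qquad\zeta_i(\tau)=0 .
\end{equation}
Here $H=\sum_jz_jD_jc_{j,0}\nabla\zeta_j$, and $\Theta$ is the function of mean zero with $\int_\Omega A(\nabla\Theta-H)\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$. Moreover,
\[
\|\zeta\|_W+\|H\|_{L^1H^1}+\|\Theta\|_{L^1H^2}+\|\Theta\|_{L^2H^1}\le C\|f\|_{L^2L^2},\qquad\|\partial_t\zeta\|_{L^2H^1}\le C\|f\|_{L^2H^1}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal L=-\nabla\cdot A\nabla$ with the homogeneous conormal condition. The system reads $-\partial_t\zeta_i+D_i\mathcal L\zeta_i=f_i+\mathcal N_i\zeta$, where
\[
\mathcal N_i\zeta=A(\nabla D_i-z_iD_i\nabla\phi_0)\cdot\nabla\zeta_i-z_i\Theta .
\]
We have $\|\Theta\|_{H^1}\le C\|\nabla\zeta\|_2$ and $\phi_0\in L^\infty W^{2,6}$. Hence $\|\mathcal N\zeta\|_2\le C\|\zeta\|_{H^1}$ and $\|\mathcal N\zeta\|_{H^1}\le C\|\zeta\|_{H^2}$.

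We use the Galerkin method with the eigenfunctions of $\mathcal L$, whose projections are uniformly bounded on $L^2$ and on $H^1$. Testing with $(1+\mathcal L)\zeta_i$ bounds $\zeta$ in $L^\infty H^1\cap L^2H^2$ by $C\|f\|_{L^2L^2}$. The equation then gives the same bound for $\partial_t\zeta$ in $L^2L^2$. Testing with $\mathcal L^2\zeta_i$ gives
\[
-\frac12\frac d{dt}\|\mathcal L\zeta_i\|_2^2+\int_\Omega A\nabla(D_i\mathcal L\zeta_i)\cdot\nabla\mathcal L\zeta_i=\int_\Omega A\nabla(f_i+\mathcal N_i\zeta)\cdot\nabla\mathcal L\zeta_i .
\]
Thus $\mathcal L\zeta$, and with it $\partial_t\zeta$, is bounded in $L^2H^1$ by $C\|f\|_{L^2H^1}$. Passing to the limit yields a solution with these bounds.

Finally, multiplication by an $H^2$ function is bounded on $H^1$ for $n\le3$. By elliptic regularity, $\|\Theta\|_{H^2}\le C\|H\|_{H^1}\le C\|c_0\|_{H^2}\|\zeta\|_{H^2}$. Integration in time completes the proof.
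\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} E. Abdo, C. Ghazale, On a multispecies electrodiffusion model in higher-dimensional porous media, arXiv:2609.14659.
\bibitem{Ali} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, Birkh\"auser, 2005.
\bibitem{Bha} A. Bhattacharya, Homogenization of Poisson--Nernst--Planck equations for multiple species in a porous medium, arXiv:2408.08831.
\bibitem{BGN} A. Bhattacharya, M. Gahn, M. Neuss-Radu, Homogenization of a nonlinear drift-diffusion system for multiple charged species in a porous medium, Nonlinear Anal. Real World Appl. 68 (2022), 103651.
\bibitem{BFPR} D. Bothe, A. Fischer, M. Pierre, G. Rolland, Global existence for diffusion-electromigration systems in space dimension three and higher, Nonlinear Anal. 99 (2014).
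\bibitem{BFS} D. Bothe, A. Fischer, J. Saal, Global well-posedness and stability of electrokinetic flows, SIAM J. Math. Anal. 46 (2014).
\bibitem{CSJP} D. Cioranescu, J. Saint Jean Paulin, Homogenization in open sets with holes, J. Math. Anal. Appl. 71 (1979).
\bibitem{CI} P. Constantin, M. Ignatova, On the Nernst--Planck--Navier--Stokes system, Arch. Ration. Mech. Anal. 232 (2019).
\bibitem{CIL} P. Constantin, M. Ignatova, F.-N. Lee, Nernst--Planck--Navier--Stokes systems far from equilibrium, Arch. Ration. Mech. Anal. 240 (2021).
\bibitem{GS} J. Geng, Z. Shen, Convergence rates in parabolic homogenization with time-dependent periodic coefficients, J. Funct. Anal. 272 (2017).
\bibitem{HLP} R. Hu, Q. Lin, Q. Peng, Onsager-type energy equality and Prodi--Serrin uniqueness for Nernst--Planck fluid systems, arXiv:2607.00225.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
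\bibitem{JM} A. J\"ungel, A. Massimini, Analysis of a Poisson--Nernst--Planck--Fermi system for charge transport in ion channels, arXiv:2305.15286.
\bibitem{KM} V. A. Khoa, A. Muntean, Corrector homogenization estimates for a non-stationary Stokes--Nernst--Planck--Poisson system in perforated domains, arXiv:1710.09166.
\bibitem{KZ} V. A. Kovtunenko, A. V. Zubkova, Homogenization of the generalized Poisson--Nernst--Planck problem in a two-phase medium: correctors and estimates, Appl. Anal. 100 (2021).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{RMK} N. Ray, A. Muntean, P. Knabner, Rigorous homogenization of a Stokes--Nernst--Planck--Poisson system, J. Math. Anal. Appl. 390 (2012).
\bibitem{Sch11} M. Schmuck, Modeling and deriving porous media Stokes--Poisson--Nernst--Planck equations by a multi-scale approach, Commun. Math. Sci. 9 (2011).
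\bibitem{Sch12} M. Schmuck, First error bounds for the porous media approximation of the Poisson--Nernst--Planck equations, Z. Angew. Math. Mech. 92 (2012).
\bibitem{Sus} T. Suslina, Homogenization of the Neumann problem for elliptic systems with periodic coefficients, SIAM J. Math. Anal. 45 (2013).
\end{thebibliography}

\end{document}
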